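# Critical Probability Distributions of the order parameter at next-to-leading order in $1/n$: three-dimensional $O(n)$ universality class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the universal probability distribution of the order parameter of the three-dimensional $O(n)$ model in a periodic cube at next-to-leading order in $1/n$. The correction to the $n=\infty$ rate function is one absolutely convergent sum, which collects diagrams of every loop order. It covers the whole family of distributions indexed by $\zeta=L/\xi_\infty$, including $\zeta<0$. We derive its large-field and low-temperature limits. We also obtain the critical Binder ratio $U_4=1+0.2438/n+0.42/n^2+\dots$ and compare it with published Monte-Carlo values.

## I. Introduction

Near criticality, the probability distribution function (PDF) of the total spin belongs to a universal family indexed by $\zeta$, the ratio of the system size $L$ to the bulk correlation length $\xi_\infty$. In the $\epsilon=4-d$ expansion these PDFs were computed at one loop in [3,4], and at two loops by Sahu [1,2]. They have also been studied with the functional renormalization group [5–7], exactly at $n=\infty$ [6,8], and for $d\ge4$ [9]. The two-loop $O(n)$ calculation [1] leaves open the low-temperature side $\zeta<0$, the resummation of the large-field logarithms, and the $1/n$ expansion.

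Our goal is to solve the last problem at next-to-leading order, directly in $d=3$. This also settles the first two at that order. We show that the rate function is $nI_0+I_1+O(1/n)$, where $I_0$ is known [6] and $I_1$ is given by Eq. (19). In $d=3$ a truncated $\epsilon$-series already misses the term of order $n$, so the error improves from $O(n)$ to $O(1/n)$.

The $1/n$ expansion itself is standard [10]. The closest calculations at this order concern the bulk equation of state and effective potential [11], and the free energy with one compact direction [12]. The finite-volume PDF near its peak, deep in the ordered phase, was treated in [13]. To our knowledge $I_1$ is new.

We first expand in $1/n$ at fixed $L$, and then take $L\to\infty$ in each coefficient. Both steps are derived below. As usual in the $1/n$ expansion, we assume that these limits may be interchanged.

## II. Field Theoretic Formalism

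Consider a periodic cube of side $L$, with Hamiltonian density $\frac12(\nabla\phi)^2+\frac r2\phi^2+\frac{u_0}{4n}(\phi^2)^2$. The coupling of [1] is $g=6u_0/n$. We write

$$
\phi(x)=\frac1{2\pi\sqrt L}\sum_{q\in\mathbb Z^3}\phi_q\,e^{2\pi iq\cdot x/L},\qquad
Q_k=\lim_{K\to\infty}\Big[\sum_{|q|\le K}\phi_q\cdot\phi_{k-q}-4\pi Kn\,\delta_{k,0}\Big].\tag1
$$

The $Q_k$ are the Fourier modes of $\phi^2$. The subtraction is the massless bulk tadpole, which is an $L$-independent shift of $r$. We regulate the remaining divergences by keeping only the modes of $\phi^2$ with momentum below $\Lambda_0$. Up to a constant,

$$
\mathcal H=\frac12\sum_qq^2|\phi_q|^2+\frac u{4n}\sum_{|k|\le\Lambda}|Q_k+n\tau\delta_{k,0}|^2,\tag2
$$

$$
u=\frac{u_0L}{(2\pi)^4},\qquad\Lambda=\frac{\Lambda_0L}{2\pi},\qquad\tau=\frac{4\pi^2Lr}{u_0},\qquad\rho=\frac{\phi_0^2}n=\frac{4\pi^2Ls^2}n .\tag3
$$

Here $s=L^{-3}\int_x\phi$ is the order parameter. Its density with respect to $d^ns$ defines the rate function through $P(s)\propto e^{-I(\rho,\tau)}$. Terms of $I$ that do not depend on $\rho$ only affect the normalization.

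For $z>-1$, let $\langle\cdot\rangle_z$ be the Gaussian average at fixed $\phi_0$, with propagator

$$
G(q)=\frac1{q^2+z}\quad(q\ne0),\qquad G(0)=0
$$

for each component. Define

$$
S(z)=\lim_{K\to\infty}\Big[\sum_{|q|\le K}G(q)-4\pi K\Big],\qquad\Theta(z)=\int_0^zS(z')\,dz'.\tag4
$$

Then $e^{-I}$ is the average $\langle\cdot\rangle_0$ of the Boltzmann factor of the second term in (2). Setting $Y_k=Q_k+n(\tau-z/u)\delta_{k,0}$, that term equals

$$
\frac u{4n}\sum_{|k|\le\Lambda}|Y_k|^2+\frac z2(Q_0+n\tau)-\frac{nz^2}{4u}.
$$

The factor $e^{-zQ_0/2}$ turns $\langle\cdot\rangle_0$ into $e^{-n(z\rho+\Theta)/2}\langle\cdot\rangle_z$. We therefore have the exact identity

$$
e^{-I}=e^{-nF}\Big\langle e^{-\frac u{4n}\sum_{|k|\le\Lambda}|Y_k|^2}\Big\rangle_z,\qquad F=\frac{z(\rho+\tau)+\Theta(z)}2-\frac{z^2}{4u}.\tag5
$$

We choose $z$ so that $\langle Y_0\rangle_z=0$:

$$
h\equiv\rho+S(z)=\frac zu-\tau .\tag6
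$$

Since $S$ decreases from $+\infty$ to $-\infty$ on $(-1,\infty)$, this gap equation has exactly one solution for every $\rho\ge0$ and every real $\tau$. It makes $F$ stationary in $z$, so

$$
\partial_\rho F=\partial_\tau F=z/2.\tag7
$$

By rotation invariance we may take $\phi_0=\sqrt\rho\,(1,\dots,1)$. The vector $(Y_k)_{|k|\le\Lambda}$ is then a sum of $n$ independent, identically distributed, centered vectors, one for each field component. Wick's theorem gives $\langle Y_kY_{k'}\rangle_z=2n\kappa(k)\delta_{k,-k'}$, with

$$
\kappa(k)=\sum_qG(q)G(k-q)+2\rho\,G(k)>0 .\tag8
$$

The central limit theorem now evaluates the average in (5):

$$
I=nF+J+O(1/n),\qquad J=\frac12\sum_{|k|\le\Lambda}\ln[1+u\kappa(k)].\tag9
$$

To obtain the error term, write the exponential in (5) as the average of $e^{i\alpha\cdot Y/\sqrt n}$ over a Gaussian vector $\alpha$. This produces $\chi(\alpha/\sqrt n)^n$, where $\chi$ is the characteristic function for one component. All its moments are finite, because $\sum G^2<\infty$. For $|\alpha|\le n^{1/7}$, $\chi^n$ equals its Gaussian limit times

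$$
1+n^{-1/2}(\text{odd cubic in }\alpha)+O\big((|\alpha|^4+|\alpha|^6)/n\big).
$$

The cubic term averages to zero. Larger $\alpha$ have exponentially small weight, and $|\chi|\le1$.

## III. The $O(n)$ Rate Function at next-to-leading order

### A. The scaling limit

We let $L\to\infty$ at fixed $u_0$, $\Lambda_0$, $\rho$ and $\tau$. Then $u$ and $\Lambda$ diverge with a fixed ratio. In scalar expressions $k$ stands for $|k|$. Appendix A1 shows that

$$
\kappa(k)=\frac{\pi^3}k+\frac{2h}{k^2}+\frac{\pi^3E}{k^4}+O(k^{-6}),\qquad E=\frac2{3\pi^3}\big[z(\rho-4h)-1\big],\tag{10}
$$

locally uniformly in $(z,\rho)$. Put

$$
\omega(k)=\Big(1+\frac k{\pi^3u}\Big)^{-1},\qquad X(k)=\frac{2h\,\omega(k)}{\pi^3k}.
$$

For $k\neq0$ we then have

$$
\ln\frac{1+u\kappa(k)}{1+u\pi^3/k}=X-\frac{X^2}2+\frac{X^3}3+\frac{E\omega}{k^3}+R_u(k).\tag{11}
$$

Because $0<\omega\le1$, the remainder obeys $|R_u(k)|\le Ck^{-4}$ uniformly in $u\ge1$. By dominated convergence, $\sum_{0<k\le\Lambda}R_u\to\sum_{k\ne0}R_\infty$.

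The other terms in (11) involve elementary sums. The function $\omega$ is a fixed smooth function of $k/\Lambda$, and a ball of radius $K$ contains $\frac{4\pi}3K^3+O(K^{3/2})$ lattice points [14]. Partial summation over $0<k\le\Lambda$ gives

$$
\begin{aligned}
\sum\frac\omega k&=a_1\Lambda^2+O(\Lambda^{1/2}),&\sum\frac{\omega^2}{k^2}&=a_2\Lambda+O(1),\\
\sum\frac{\omega}{k^3}&=4\pi(\ln\Lambda+a_3)+o(1),&\sum\frac{\omega^3}{k^3}&=O(\ln\Lambda),
\end{aligned}\tag{12}
$$

where the $a_i$ depend only on $\Lambda/u$. We insert $h=z/u-\tau$, and drop terms that are independent of $\rho$ or vanish as $L\to\infty$. The $X^3$ term disappears, and the others give

$$
\frac12\sum\Big[X-\frac{X^2}2+\frac{E\omega}{k^3}\Big]\to\frac z2\big(\tau_1+Z_\rho\,\rho+Z_\tau\,\tau\big),\tag{13}
$$

$$
\tau_1=\frac{2a_1\Lambda^2}{\pi^3u},\qquad Z_\rho=\frac8{3\pi^2}(\ln\Lambda+a_3),\qquad Z_\tau=4Z_\rho+\frac{4a_2\Lambda}{\pi^6u}.\tag{14}
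$$

By (7), the right-hand side of (13) is the first-order change of $nF$ under a shift and a rescaling of its arguments. It is cancelled if we assign to the microscopic variables (3) the values

$$
\rho_b=\rho\,(1-Z_\rho/n),\qquad\tau_b=\tau\,(1-Z_\tau/n)-\tau_1/n .\tag{15}
$$

Since $\tau_1\propto L$, the shift defines an $L$-independent critical value $r_c$. To this order, the rescalings mean $\rho\propto s^2L^{1+\eta}$ and $\tau\propto(r-r_c)L^{1/\nu}$, with

$$
\eta=\frac8{3\pi^2n},\qquad\frac1\nu=1+\frac{32}{3\pi^2n}.\tag{16}
$$

These are the known exponents [10], which were not used as input.

The renormalized variable $\tau$ labels the family of PDFs through $\tau=\pi\,\mathrm{sgn}(\zeta)|\zeta|^{1/\nu}$. The prefactor is exact at $n=\infty$. Beyond that order it is a convention for the amplitude of $\xi_\infty$, as in [1].

We have shown that, up to a $\rho$-independent term,

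$$
\lim_{L\to\infty}\lim_{n\to\infty}\big[I(\rho_b,\tau_b)-nF(\rho,\tau)\big]=I_1(\rho,\tau),\qquad\lim_{L\to\infty}F=I_0 ,
$$

with $I_0$ and $I_1$ as follows. **The universal rate function is**

$$
I_{\zeta,n}=nI_0+I_1+O(1/n),\tag{17}
$$

$$
I_0=\frac12\big[z(\rho+\tau)+\Theta(z)\big],\qquad S(z)=-(\rho+\tau),\tag{18}
$$

$$
\boxed{\;I_1=\frac12\ln\kappa(0)+\frac12\sum_{k\ne0}\left[\ln\frac{k\,\kappa(k)}{\pi^3}+\frac{2\tau}{\pi^3k}+\frac{2\tau^2}{\pi^6k^2}+\frac1{k^3}\Big(\frac{8\tau^3}{3\pi^9}-E\Big)\right]\;}\tag{19}
$$

Here $\kappa$ is given by (8), and $E=\frac2{3\pi^3}[z(\rho+4\tau)-1]$.

The summand is $O(k^{-4})$. No dependence on $u_0$ or $\Lambda_0$ remains. The estimates also hold in a complex neighborhood of each point, so $I_1$ is real analytic on the whole half-plane $\rho\ge0$, $\tau\in\mathbb R$. The low-temperature side needs no continuation, because the gap equation keeps $z>-1$ and hence $\kappa>0$.

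### B. Relation to the two-loop result

The loop expansion is the expansion in $u$ at fixed $z_1=u(\rho+\tau)$ and $z_2=z_1+2u\rho$. Let $G_i$ be the propagator with $z=z_i$, and put

$$
A_i=\sum_qG_i(q),\qquad S_{ijl}=\sum_{p,q}G_i(p)G_j(q)G_l(p+q).
$$

We compare the diagrams before regularization. In our units, the two-loop term in Eq. (21) of [1] is

$$
\begin{aligned}
&\frac u{4n}\Big\{[(n-1)A_1+A_2]^2+2A_2^2+2(n-1)A_1^2\Big\}-\frac{u^2\rho}n\big[3S_{222}+(n-1)S_{112}\big]\\
&\qquad=\frac{nu}4A_1^2+\frac u2A_1A_2-u^2\rho\,S_{112}+O(1/n).
\end{aligned}\tag{20}
$$

On our side, (6) gives $z=z_1+uA_1+\dots$, so the two-loop part of $nF$ is $nuA_1^2/4$. The one-loop part of $J$ is $\frac12\sum_{k\ne0}\ln(G_1/G_2)$, as in [1].

At two loops, $J$ receives $\frac u2A_1(A_2-A_1)$ from the shift of $z$. Using $(1+2u\rho G_1)^{-1}=1-2u\rho G_2$, it also receives $\frac u2A_1^2-u^2\rho S_{112}$ from the convolution in (8). The total equals (20). Equation (9) thus reproduces the two leading orders in $n$ of the two-loop result, and extends them to all loops.

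### C. Large fields

For any scale factor $\ell>0$, put $\hat\rho=\rho\,\ell^{-\eta}$ and $\hat\tau=\tau\,\ell^{1-1/\nu}$. By (7) and (16), Eq. (17) is equivalent to

$$
I_{\zeta,n}=nI_0(\hat\rho,\hat\tau)+I_1(\hat\rho,\hat\tau)+\frac4{3\pi^2}z(\hat\rho+4\hat\tau)\ln\ell+O(1/n),\tag{21}
$$

where now $z=z(\hat\rho,\hat\tau)$. A suitable choice of $\ell$ resums the logarithms.

At $\tau=0$ and $z\to\infty$, Appendix A2 gives, up to constants and vanishing terms,

$$
I_0=\frac{\pi^2}3z^{3/2}-\frac12\ln z,\qquad I_1=z^{3/2}\Big(C_1-\frac43\ln z\Big).\tag{22}
$$

Here $C_1$ is a constant, and $\hat\rho=2\pi^2\sqrt z+1/z$. We choose $\ell^2=z+e^{-z}$, which is positive for all $z>-1$. The terms $z^{3/2}\ln z$ then cancel in (21), leaving

$$
I_{0,n}=\Big(\frac{n\pi^2}3+C_1\Big)z^{3/2}-\frac n2\Big(1-\frac\eta2\Big)\ln z+\text{const}.
$$

Since $\rho=2\pi^2z^{(1+\eta)/2}[1+O(z^{-3/2})]$, we obtain in terms of $\tilde s=\sqrt\rho$

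$$
I_{0,n}\simeq A\,\tilde s^{\,\delta+1}-n\frac{\delta-1}2\ln\tilde s,\qquad\delta=\frac{5-\eta}{1+\eta}.\tag{23}
$$

This is the tail expected on general grounds [8]. The two-loop formula gives it only as a truncated series in $\epsilon\ln\tilde s$, whereas (21) gives a true power law.

### D. Low temperatures

Let $t=-\tau\to\infty$ with $\rho=\mu t$ and $0\le\mu<1$. This is the range of magnetizations below the spontaneous one. We measure $I_0$ and $I_1$ from the minimum of $I_0$, which lies at $z=0$. Appendix A3 gives

$$
\begin{aligned}
\Delta I_0&=\tfrac12(1-\mu)t-3\ln t+O(1),\\
\Delta I_1&=-\frac4{3\pi^2}z(\rho+4\tau)\ln(c_0t)+\psi\ln t+O(1).
\end{aligned}\tag{24}
$$

Here $c_0$ is a constant, $\psi=10$ for $\mu=0$, and $\psi=13$ for $0<\mu<1$. The first line agrees with [6].

The choice $\ell=c_0t$ in (21) cancels the first term of $\Delta I_1$. At this order $|\hat\tau|\propto t^\nu\propto|\zeta|$, and

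$$
I_{\zeta,n}-I^{\min}_{\zeta,n}=\frac n2\big(|\hat\tau|-\hat\rho\big)-(3n-\psi)\ln|\hat\tau|+\dots\tag{25}
$$

The omitted terms stay bounded as $t\to\infty$ at the two orders in $n$ considered.

The linear term is the cost of the longest spin waves, and the logarithm reflects their degeneracy. They have $6n$ real amplitudes. Constancy of $\phi^2$ imposes $2\psi-1$ conditions on them, namely 19 at $s=0$ and 25 otherwise.

## IV. Comparison with Monte-Carlo Simulations

We consider two quantities at $\zeta=0$ that require no scale fixing. Their coefficients were evaluated by hand, as described in Appendix A4. The Monte-Carlo values are taken from the literature.

**Binder ratio.** Let $U_4=\langle s^4\rangle/\langle s^2\rangle^2$, $v=\ln\rho$ and $w=z\rho$. The weight of $v$ is $\exp[-n(I_0-v/2)-I_1]$. Since $\partial_v(I_0-v/2)=(w-1)/2$, it is peaked at $w=1$. With dots denoting $v$-derivatives at that point, Laplace's method gives the cumulants

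$$
c_2=\frac2{n\dot w}+\frac1{n^2}\Big(\frac{4\ddot w^2}{\dot w^4}-\frac{2\dddot w}{\dot w^3}-4\,\partial_w^2I_1\Big),\qquad c_3=-\frac{4\ddot w}{n^2\dot w^3}.
$$

Up to $O(n^{-3})$ we have $U_4=\langle e^{2v}\rangle/\langle e^v\rangle^2=1+c_2+c_2^2/2+c_3$. Hence

$$
U_4=1+\frac2{n\dot w}+\frac1{n^2}\Big(\frac2{\dot w^2}-\frac{4\ddot w+2\dddot w}{\dot w^3}+\frac{4\ddot w^2}{\dot w^4}-4\,\partial_w^2I_1\Big).\tag{26}
$$

The values are $\dot w=8.2045$, $\ddot w=27.040$, $\dddot w=79.369$ and $-4\partial_w^2I_1=0.229$. Therefore

$$
U_4=1+\frac{0.2438}n+\frac{0.42}{n^2}+O(n^{-3}).\tag{27}
$$

| $n$ | through $1/n$ ($I_0$ only) | Eq. (27) | Monte-Carlo |
|---|---|---|---|
| 2 | 1.122 | 1.227 | 1.24296(8) [15] |
| 3 | 1.081 | 1.128 | 1.1395(3) [16] |
| 4 | 1.061 | 1.087 | 1.094016(12) [17] |

*Table I. The critical Binder ratio. Ref. [16] quotes $1/U_4=0.8776(2)$.*

The $1/n^2$ term reduces the error on $U_4-1$ from 35–50% to about 7–8%, with no adjustable parameter.

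**Depth of the minimum.** At leading order the minimum is at $z=0$, $\rho=8.91363$, which we call state a. The origin is at $\rho=0$, $z=-0.408085$, which we call state b. The displacement of the minimum changes its value only at order $1/n$, and $E$ is the same in both states. Thus

$$
I^{\min}_{0,n}-I_{0,n}(0)=-\frac n2\Theta(z_{\rm b})+\frac12\sum_k\ln\frac{\kappa_{\rm a}(k)}{\kappa_{\rm b}(k)}+O(1/n)=-1.000\,n+1.71+O(1/n).\tag{28}
$$

For $n=2$ and $3$ this gives $-0.29$ and $-1.29$. Ref. [1] quotes the Monte-Carlo values $-1.354$ and $-2.030$, and the two-loop values $-1.292$ and $-1.841$. For this quantity the two-loop result remains more accurate at these small $n$. The residuals of (28) are $-2.1/n$ and $-2.2/n$, consistent with the size of the omitted term.

## V. Conclusions

We have obtained the family of critical PDFs of the three-dimensional $O(n)$ model at next-to-leading order in $1/n$. Equation (19) holds on both sides of the transition and sums all loop orders. Its renormalization reproduces the known $\eta$ and $\nu$, and the formula it comes from, Eq. (9), agrees with the two-loop diagrams of [1] where the two expansions overlap. It also yields the power-law tail (23), the low-temperature form (25), and the coefficients in (27) and (28).

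The result is asymptotic in $n$, and we have not proved that the limits $n\to\infty$ and $L\to\infty$ commute. At $n=2$ and $3$ it describes the Binder ratio well, but not the suppression of the PDF at the origin. The next order would follow from the next term of the Edgeworth expansion of (5).

## Appendix A: Computing the discrete sums

### 1. Large momenta and sum rules

On $(\mathbb R/2\pi\mathbb Z)^3$ define $C(y)=\rho+\sum_qG(q)e^{iq\cdot y}$. Then

$$
C^2-\rho^2=\sum_k\kappa(k)e^{ik\cdot y},\qquad(-\nabla^2+z)C=(2\pi)^3\delta(y)+z\rho-1 .
$$

The function $C$ is smooth away from the origin. Near the origin,

$$
C=\frac{2\pi^2\cosh(\sqrt z\,y)}y+H(y),
$$

where $H$ is smooth and $(-\nabla^2+z)H=z\rho-1$.

Since $\int d^3q\,e^{iq\cdot y}/q^2=2\pi^2/y$, the subtraction in (4) gives $H(0)=h$. Cubic symmetry and the equation for $H$ then give

$$
H=h+\tfrac16(zh-z\rho+1)y^2+O(y^4).
$$

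The non-smooth part of $C^2$ is therefore

$$
\frac{4\pi^4}{y^2}+\frac{4\pi^2}y\Big[h+\frac{4zh-z\rho+1}6\,y^2+O(y^4)\Big],\tag{A1}
$$

where the bracket is a smooth function.

Up to rapidly decreasing terms, the singularities $y^{-2}$, $y^{-1}$, $y$ and $y^3$ have Fourier coefficients

$$
\frac1{4\pi k},\qquad\frac1{2\pi^2k^2},\qquad-\frac1{\pi^2k^4},\qquad\frac{12}{\pi^2k^6}.
$$

Taylor expanding the last term of the bracket gives homogeneous singularities of degree at least 3, which contribute $O(k^{-6})$. This proves (10). All these functions are analytic in $(z,\rho)$, so the estimate is locally uniform, also for complex values.

Now let $h=0$, which corresponds to $\tau=0$ in the scaling limit. The spherical average of $H$ is $(1-w)(y^2/6+zy^4/120+\dots)$. The isotropic part of the $k^{-6}$ term of $\kappa$ is then $\frac{22}5z(1-w)/k^6$. Moreover,

$$
C^2-\rho^2=\frac{4\pi^4}{y^2}+4\pi^4z-\rho^2+\frac{2\pi^2}3(1-w)y+\frac{4\pi^4}3z^2y^2+O(y^3).
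$$

Let $\mathcal L$ be a linear operation on functions of $z$ that annihilates $1$ and $w$. Then $\mathcal L\kappa=O(k^{-6})$. Evaluating the Fourier series and its Laplacian at $y=0$ gives two exact sum rules:

$$
\sum_k\mathcal L\kappa=\mathcal L(4\pi^4z-\rho^2),\qquad\sum_kk^2\,\mathcal L\kappa=-8\pi^4\mathcal L(z^2).\tag{A2}
$$

### 2. Large fields

Take $\tau=0$ and $z\to\infty$. Poisson summation gives $S=-2\pi^2\sqrt z-1/z$, up to exponentially small terms. This yields $I_0$ in (22), and $E=\frac4{3\pi}z^{3/2}$.

To the same accuracy, $\kappa(0)=\pi^2z^{-1/2}-z^{-2}$, and for $k\ne0$

$$
\kappa(k)=\frac{\pi^2}{\sqrt z}\,\Phi\Big(\frac k{\sqrt z}\Big),\qquad\Phi(p)=\frac2p\arctan\frac p2+\frac4{1+p^2}.
$$

By (10), the neglected terms are summable in (19) once the subtraction is included.

Insert a smooth cutoff in (19). The function $\ln\Phi(k/\sqrt z)$ is smooth and slowly varying, so its sum over all $k$ may be replaced by an integral. The sums of $\ln k$ and $k^{-3}$ over $k\ne0$ differ from the corresponding integrals by constants. The $k=0$ term leaves $\frac12\ln[\sqrt z\,\kappa(0)/\pi^2\Phi(0)]\to-\frac12\ln5$. Hence

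$$
I_1=\frac{z^{3/2}}2\int d^3p\left[\ln\frac{p\,\Phi(p)}\pi-\frac{4}{3\pi p^3}\mathbf 1_{p>z^{-1/2}}\right]+\text{const}\cdot z^{3/2}+\text{const}+o(1).
$$

The integral converges, since $p\Phi/\pi=1+4/(3\pi p^3)+O(p^{-5})$. Its dependence on $z$ is $-\frac83\ln z$. This gives $I_1$ in (22).

### 3. Low temperatures

For $t\to\infty$ and $\rho=\mu t$, the gap equation gives $6/(1+z)=(1-\mu)t+O(1)$. Also $\Theta=6\ln(1+z)+O(1)$. These give $\Delta I_0$ in (24).

Split $G=G_{\rm s}+G_{\rm r}$. Here $G_{\rm s}$ is supported on the six unit vectors and is of order $t$, while $G_{\rm r}$ is regular at $z=-1$.

The convolution $G_{\rm s}*G_{\rm s}$ is of order $t^2$ at 19 momenta: the origin, the six of type $(2,0,0)$, and the twelve of type $(1,1,0)$. If $\mu>0$, the term $2\rho G$ is also of order $t^2$ at the six unit vectors. At every other momentum, positivity of all terms shows that $\kappa$ is comparable to $D_t=\pi^3/k+2t/k^2$.

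The terms $2G_{\rm s}*G_{\rm r}+2\rho G$ are explicit rational functions of $k$ with coefficients $O(t)$. The argument of Appendix A1 applies to $G_{\rm r}*G_{\rm r}$ uniformly as $z\to-1$. So (10) holds with remainder $O(t/k^6)$. Outside the exceptional momenta we get, uniformly in $t$,

$$
\ln\frac{\kappa}{D_t}=\frac E{k^2(k+2t/\pi^3)}+O(k^{-4}).
$$

At the minimum $z=0$ this holds for all $k\ne0$, and $\kappa(0)=O(1)$.

Partial summation, as in (12), gives

$$
\sum_{k\ne0}\Big[\frac1{k^2(k+2t/\pi^3)}-\frac1{k^3}\Big]=-4\pi\ln(c_0t)+O(1/t).
$$

Multiplying by $\frac12\Delta E=z(\rho+4\tau)/(3\pi^3)=O(t)$ gives the first term of $\Delta I_1$. The exceptional momenta add $\frac12(2+18)\ln t$ if $\mu=0$, and $\frac12(2+24)\ln t$ if $\mu>0$. This proves (24).

### 4. The coefficients of Section IV

The point $w=1$ lies at $z=0.095901$, $\rho=10.42745$. With primes denoting $z$-derivatives along $\tau=0$, we have $w'=11.8748$ and $w''/w'=2.43349$. Define

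$$
\mathcal D=w'^2\partial_w^2=\partial_z^2-\frac{w''}{w'}\,\partial_z .
$$

Since $E$ is linear in $w$,

$$
-4\partial_w^2I_1=-\frac2{w'^2}\sum_k\mathcal D\ln\kappa,\qquad\mathcal D\ln\kappa=\frac{\mathcal D\kappa}\kappa-\Big(\frac{\kappa'}\kappa\Big)^2 .
$$

For the first shells, one of the three sums in (8) can be done exactly. Put $a=q_\perp^2+z$, $b=(k_\perp-q_\perp)^2+z$ and $f(a)=\pi\coth(\pi\sqrt a)/\sqrt a$. Then

$$
\sum_{j\in\mathbb Z}\frac1{(j^2+a)\,((j-k_3)^2+b)}=\frac{f(a)(k_3^2+b-a)+f(b)(k_3^2+a-b)}{k_3^4+2k_3^2(a+b)+(a-b)^2}.
$$

The terms with $q=0$ or $q=k$ are then removed. In the remaining planar sum, the points nearest to $k_\perp/2$ are added explicitly. The others are expanded in inverse powers of $|q_\perp-k_\perp/2|$ and summed with the identities of Appendix B. This gives Table II.

| $k$ | multiplicity | $\kappa_{\rm a}$ | $\kappa_{\rm b}$ | $\kappa$ | $\kappa'$ | $\mathcal D\kappa$ |
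|---|---|---|---|---|---|---|
| 000 | 1 | 16.5323 | 30.2429 | 15.092 | −13.421 | 62.414 |
| 100 | 6 | 30.9689 | 19.5098 | 31.338 | 2.204 | −34.736 |
| 110 | 12 | 21.7147 | 20.0351 | 21.899 | 1.583 | −10.481 |
| 111 | 8 | 17.7407 | 17.0541 | 17.842 | 0.943 | −4.666 |
| 200 | 6 | 15.5356 | 15.9163 | 15.554 | 0.232 | −0.082 |

*Table II. The kernel on the first shells. The last three columns are evaluated at $w=1$.*

These shells contribute $3.305$ to $\sum\ln(\kappa_{\rm a}/\kappa_{\rm b})$ and $-11.29$ to $\sum\mathcal D\ln\kappa$.

For the shells $k^2\ge5$ we use (A2), which applies both to the difference between states a and b and to $\mathcal D$. After subtracting Table II, it fixes two moments of each tail. We match them with the form $\alpha k^{-6}+\beta k^{-8}$:

| $\mathcal L\kappa$ | $\sum_{k^2\ge5}\mathcal L\kappa$ | $\sum_{k^2\ge5}k^2\mathcal L\kappa$ | $\alpha$ | $\beta$ | asymptotic $\alpha$ |
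|---|---|---|---|---|---|
| $\kappa_{\rm a}-\kappa_{\rm b}$ | 1.14 | 13.37 | 2.0 | 1.6 | 1.8 |
| $\mathcal D\kappa$ | −48.31 | −620.9 | −105.2 | 75.3 | −104.5 |

The last column is $\frac{22}5\mathcal L[z(1-w)]$, from Appendix A1. It is an independent check on Table II.

Using $\kappa\simeq\pi^3/k$ in the denominators, the two tails contribute $0.11$ and $-4.85$. The second number includes $-0.03$ from $(\kappa'/\kappa)^2$. The totals, $3.42$ and $-16.14$, give the coefficients in (28) and (27).

The treatment of the tails is an approximation, not a rigorous bound. The tails account for only $0.06$ of the coefficient $1.71$ and $0.07$ of the coefficient $0.42$.

## Appendix B: List of functions and constants

With $\vartheta(\sigma)=\sum_{j\in\mathbb Z}e^{-\pi\sigma j^2}$, the function (4) can be written

$$
S(z)=\pi\int_0^\infty d\sigma\,\Big[e^{-\pi\sigma z}\big(\vartheta^3(\sigma)-1\big)-\sigma^{-3/2}\Big].
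$$

For $|z|<1$ it has the expansion $S(z)=\sum_{j\ge0}(-z)^j\mathcal Z(2j+2)$. Here $\mathcal Z(p)=\sum_{k\ne0}k^{-p}$, continued analytically to $p=2$. The values used are [18]:

| $p$ | 2 | 4 | 5 | 6 | 7 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|---|---|
| $\mathcal Z(p)$ | −8.913633 | 16.532316 | 10.377525 | 8.401924 | 7.467058 | 6.945808 | 6.426119 | 6.202149 |

In the plane,

$$
\sum_{q\in\mathbb Z^2\setminus0}|q|^{-2p}=4\,\zeta_R(p)\,\beta_D(p),
$$

where $\zeta_R$ is Riemann's zeta function and $\beta_D$ is Dirichlet's beta function. The sum over $\mathbb Z^2+(\frac12,\frac12)$ is $2^p-1$ times this value [18].
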